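\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\Gin}{G_{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title[The Landau--Coulomb equation with critical data]{On well-posedness of the inhomogeneous Landau--Coulomb equation for discontinuous and critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spatially inhomogeneous Landau equation with Coulomb potential has exactly one local solution for every measurable datum that has no vacuum and lies below a function of the velocity in a weighted Lorentz space $L^{3/2,1}$. This space is critical for the scaling, and neither continuity nor smallness is assumed. Existence comes from estimates on kinetic Whitney cylinders and off-diagonal decay, the latter used as in the work of Auscher and Hou on rough parabolic equations. Uniqueness rests on a velocity averaging lemma for functions with null trace, which gains a power of time.
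\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article deals with the Cauchy problem for the Landau--Coulomb equation
\begin{equation}\label{e:landau}
 \partial_t f+v\cdot\nabla_x f=A[f]:\nabla_v^2 f+f^2,\qquad (t,x,v)\in(0,T]\times\R^3\times\R^3,
\end{equation}
where
\[ A[f](v):=\frac1{8\pi}\int_{\R^3}\Big(I-\frac{z\otimes z}{|z|^2}\Big)\frac{f(v-z)}{|z|}\,dz . \]
A datum $\fin\ge0$ has \emph{no vacuum} if there are $\delta,r_0,R>0$ such that, for every $x_0\in\R^3$, one can find $|v_0|\le R$ with
\begin{equation}\label{e:NV}
 \fin\ge\delta\quad\text{a.e. on } B(x_0,r_0)\times B(v_0,r_0).
\end{equation}
Set $\|G\|_{(k)}:=\|\br v^kG\|_{L^{3/2,1}(\R^3)}$, and define the space $X^k_T$ by
\[ \|f\|_{X^k_T}:=\|\cN_Tf\|_{(k)},\qquad \cN_Tf(v):=\sup_{0<t\le T}\ \sup_{x\in\R^3}|f(t,x,v)| . \]

\begin{theorem}\label{thm:main}
Let $\fin\ge0$ be measurable with no vacuum. Assume that $\fin(x,v)\le\Gin(v)$ with $\|\Gin\|_{(14)}<\infty$. Then there are $T>0$ and a solution $f\in X^{10}_T$ to \eqref{e:landau} with datum $\fin$. It satisfies
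\[ \|f\|_{X^{10}_T}\le20\|\Gin\|_{(14)},\qquad t\nabla_v^2f\in X^4_T,\qquad t(\partial_t+v\cdot\nabla_x)f\in X_T^4 . \]
For every $T>0$, there is at most one solution in $X^{10}_T$ with datum $\fin$.
\end{theorem}

Solutions are classical for $t>0$ and take their datum in $L^1_{\mathrm{loc}}$, see Definition~\ref{def:sol}. The theorem covers all data with no vacuum such that $\br v^m\fin$ is bounded for some $m>16$. It also covers
\[ \fin(x,v)=\Big(1+\frac{\mathbf 1_E(x,v)}{|v|^2\log^2(2+|v|^{-1})}\Big)e^{-|v|^2} \]
for any measurable set $E\subset\R^6$.

Two facts single out $L^{3/2,1}$. The unweighted norm of the envelope is preserved by the symmetry $f\mapsto\mu^2f(\mu^2t,\mu^3x,\mu v)$ of \eqref{e:landau}. Moreover, if $G$ is radially decreasing, then $\operatorname{tr}A[G](0)$ is a fixed multiple of $\|G\|_{L^{3/2,1}}$. So no larger rearrangement invariant space keeps the diffusion bounded.

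\medskip
Let us recall what was known. Near a Maxwellian, well-posedness goes back to Guo \cite{Guo}, and it holds for small perturbations in the Wiener algebra in $x$ \cite{DLSS}. For large data, Henderson, Snelson and Tarfulea proved local well-posedness in Sobolev spaces \cite{HST1}, and then existence for bounded data with polynomial decay \cite{HST2}. Their uniqueness theorem for rough data requires H\"older continuity and the absence of vacuum. Henderson and Wang \cite{HW} lowered the regularity to H\"older continuity in $x$ and a logarithmic modulus in $v$. Uniqueness for merely bounded data was left open in these works and, to our knowledge, has remained so. Theorem~\ref{thm:main} settles it for the Coulomb potential in the absence of vacuum, and extends both existence and uniqueness to the critical space.

More is known for solutions independent of $x$, and we add nothing in that case. Fournier \cite{F} proved uniqueness in $L^1_tL^\infty_v$, and data in $L^{3/2}$ are treated in \cite{GGL}. Negative Sobolev norms of the difference of two solutions, which play a role below, also appear in recent preprints of Alonso, Gualdani and Sun on the Landau equation and of Deng and Sakamoto on the non-cutoff Boltzmann equation. We do not use their results.

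\medskip
Our use of off-diagonal decay and a maximal function follows the work of Auscher and Hou \cite{AH} on parabolic equations with measurable coefficients; see \cite{AB} for other nonlinear developments. They measure a solution first on Whitney regions, whose size is tied to the distance to $t=0$, and then sum the local information through off-diagonal decay and a maximal function. Their Duhamel estimates hold for time weights $\beta>-1/2$, that is, for sources less singular than $1/t$. They obtain uniqueness by comparing two positive times $s<t$ and letting $s\to0$. Their theorems do not apply to \eqref{e:landau}. On kinetic Whitney cylinders, off-diagonal decay gives the bound in $X^{10}_T$, and local regularity theory gives the estimate on $t\nabla_v^2f$.

For uniqueness, the difficulty resembles their excluded endpoint. The difference $h=f-g$ of two solutions solves a linear equation whose source contains $A[h]:\nabla_v^2g$. When the datum is discontinuous, $\nabla_v^2g$ is of size $1/t$. In \cite{HST2,HW}, the regularity of the datum serves to improve this factor. We improve the other factor, by using the null trace of $h$.

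\begin{prop}\label{prop:av}
Let $q=4/3$, $0<\theta<1/16$ and $0<T\le1$. Let $h,F_0,F_1,F_2$ belong to $L^q((-\infty,T)\times\R^6)$, vanish for $t<0$, and satisfy
\[ (\partial_t+v\cdot\nabla_x)h=\nabla_v^2:F_2+\Div_vF_1+F_0 \]
as distributions on $(-\infty,T)\times\R^6$. Then
\[ \|(1-\Delta_v)^{-\theta}h\|_q\lesssim T^\theta\big(\|h\|_q+\|F_2\|_q+T^{1/2}\|F_1\|_q+\|F_0\|_q\big). \]
\end{prop}

This is a short-time variant of the averaging lemmas of \cite{GLPS,DLM}. Since $A$ has negative order in $v$, the factor $T^\theta$ passes to $A[h]$ and makes the source integrable in time.

\subsection*{Organization}
Proposition~\ref{prop:av} is proved in Section~\ref{sec:av}. Section~\ref{sec:whitney} contains the estimates for a single solution. Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:ex} and~\ref{thm:un}, proved in Section~\ref{sec:cauchy}. Section~\ref{sec:rem} gives two consequences and lists what remains open.

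\subsection*{Notation}
We put $Y:=\partial_t+v\cdot\nabla_x$ and $\br v:=(1+|v|^2)^{1/2}$. Without subscript, $\nabla$, $\Div$ and $\Delta$ act on $v$. We write $a\lesssim b$ for $a\le Cb$. We fix
\[ q:=\frac43,\qquad \theta\in\Big(0,\frac1{16}\Big),\qquad p:=\frac3{2-2\theta}. \]
The norm of $L^{3/2,1}$ is $\int_0^\infty|\{|G|>s\}|^{2/3}ds$. The Hardy--Littlewood maximal operator on $\R^3$ is $\cM$, and $\cM_qG:=\cM(|G|^q)^{1/q}$. Both operators are bounded on $L^{3/2,1}$ by interpolation.

\section{Velocity averages with null trace}\label{sec:av}

In this section, norms are taken on $(-\infty,T)\times\R^6$ unless stated otherwise. For $\tau\ge0$, let
\[ U_\tau h(t,x,v):=h(t-\tau,x-\tau v,v). \]
These operators are contractions on all Lebesgue spaces, and
\begin{equation}\label{e:U}
 h=U_\tau h+\int_0^\tau U_{s}Yh\,ds,\qquad U_\tau\nabla_v=(\nabla_v+\tau\nabla_x)U_\tau .
\end{equation}

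\begin{lemma}\label{lem:mix}
Let $\ell,\sigma,\kappa>0$, and let $P$ be a Littlewood--Paley projection to $x$-frequencies of size $\kappa$. Then
\[ \Big\|e^{\ell^2\Delta}P\fint_0^\sigma U_\tau h\,d\tau\Big\|_q\lesssim(\ell\sigma\kappa)^{-1/4}\|h\|_q . \]
\end{lemma}

\begin{proof}
The operator is bounded on $L^1$, uniformly in the parameters. Let $(k,\eta)$ be dual to $(x,v)$. The Fourier transform of $U_\tau h(t)$ is $\hat h(t-\tau,k,\eta+\tau k)$. By Jensen's inequality and a change of variables, the square of the $L^2$ operator norm is at most a constant times
\[ \sup_{|k|\sim\kappa}\ \sup_\eta\ \fint_0^\sigma e^{-2\ell^2|\eta-\tau k|^2}d\tau\lesssim(\ell\sigma\kappa)^{-1}. \]
Interpolation between $L^1$ and $L^2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:av}]
Write $D:=\|h\|_q+\|F_2\|_q+T^{1/2}\|F_1\|_q$. Let $\ell\ge T^{1/2}$, and set
\[ \eps:=T^{1/2}/\ell\le 1,\qquad K:=\eps^{1/2}T^{-3/2},\qquad\sigma_j:=2^{-3j/4}T . \]
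Then $\ell^{-1}\le TK$. Take a Littlewood--Paley decomposition $\sum_{j\ge0}P_j$ in $x$, where $P_0$ selects $|k|\lesssim K$ and $P_j$ selects $|k|\sim2^jK$. For $\tau\le\sigma_j$, the second identity in \eqref{e:U} gives
\[ \|e^{\ell^2\Delta}P_jU_\tau Yh\|_q\lesssim\sum_{i=0}^2(\ell^{-1}+\sigma_j2^jK)^i\|F_i\|_q\lesssim\sum_{i=0}^2(2^{j/4}TK)^i\|F_i\|_q . \]
Since $T(TK)^2=\eps$, it follows that
\begin{equation}\label{e:duh}
 \int_0^{\sigma_j}\|e^{\ell^2\Delta}P_jU_\tau Yh\|_q\,d\tau\lesssim2^{-j/4}\big(\eps^{1/2}D+T\|F_0\|_q\big).
\end{equation}

For $j=0$, use the first identity in \eqref{e:U} with $\tau=T$. As $h$ vanishes for negative times, $U_Th=0$, and \eqref{e:duh} bounds $e^{\ell^2\Delta}P_0h$. For $j\ge1$, average that identity over $\tau\in(0,\sigma_j)$. The integral term is again bounded by \eqref{e:duh}. By Lemma~\ref{lem:mix}, the other term is bounded by
\[ C(\ell\sigma_j2^jK)^{-1/4}\|h\|_q=C2^{-j/16}\eps^{1/8}\|h\|_q . \]
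Summing over $j$ and writing $s=\ell^2$, we get
\[ \|e^{s\Delta}h\|_q\lesssim(T/s)^{1/16}D+T\|F_0\|_q,\qquad s\ge T . \]
For $s<T$, we have $\|e^{s\Delta}h\|_q\le D$. It remains to insert these bounds in $(1-\Delta)^{-\theta}=c_\theta\int_0^\infty s^{\theta-1}e^{-s}e^{s\Delta}ds$.
\end{proof}

The gain is transferred to the diffusion matrix as follows.

\begin{lemma}\label{lem:HLS}
For functions $H$ and $h\in L^q$ on $\R^3$,
\[ \|H\,A[h]\|_{L^q(\R^3)}\lesssim\big(\|H\|_{3/2}+\|H\|_p\big)\|(1-\Delta)^{-\theta}h\|_{L^q(\R^3)} . \]
\end{lemma}

\begin{proof}
The symbol of $A$ is $\eta\otimes\eta/|\eta|^4$. With $I_s$ the Riesz potential,
\[ A[h]=(I_2+I_{2-2\theta})\,m(D)(1-\Delta)^{-\theta}h,\qquad m(\eta):=\frac{\eta\otimes\eta}{|\eta|^2}\,\frac{(1+|\eta|^2)^\theta}{1+|\eta|^{2\theta}} . \]
By Mikhlin's theorem, $m(D)$ is bounded on $L^q$. The Hardy--Littlewood--Sobolev and H\"older inequalities give $\|H\,I_su\|_q\lesssim\|H\|_{3/s}\|u\|_q$ for $0<s\le2$.
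\end{proof}

\section{Estimates on Whitney cylinders}\label{sec:whitney}

\subsection{Basic properties}

A function $h$ is called \emph{regular} if $h$, $\nabla h$, $\nabla^2h$ and $Yh$ are continuous on $(0,T]\times\R^6$.

\begin{definition}\label{def:sol}
A \emph{solution} in $X^{10}_T$ is a non-negative regular function $f\in X_T^{10}$ that satisfies \eqref{e:landau}, is bounded on $[s,T]\times\R^6$ for each $s>0$, and is such that $f,\nabla f,\nabla^2f,Yf$ are locally H\"older continuous. It has \emph{datum} $\fin$ if $f(t)\to\fin$ in $L^1_{\mathrm{loc}}(\R^6)$ as $t\to0$.
\end{definition}

Put $b[f]:=\Div A[f]=\nabla(-\Delta)^{-1}f$, so that $\Div b[f]=-f$. Equation \eqref{e:landau} reads $L_ff=0$, where
\begin{equation}\label{e:L}
\begin{aligned}
 L_fh&:=Yh-A[f]:\nabla^2h-fh\\
 &\phantom{:}=Yh-\Div(A[f]\nabla h)+b[f]\cdot\nabla h-fh\\
 &\phantom{:}=Yh-\nabla^2:(A[f]h)+2\Div(b[f]h).
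\end{aligned}
\end{equation}

For $\Gamma\ge0$ on $\R^3$, define the averages $\Gamma_t(v):=\fint_{B(v,\sqrt t)}\Gamma$. Note that $\Gamma_s\le2^{3/2}\Gamma_t$ when $s\le t\le2s$.

\begin{lemma}\label{lem:lorentz}
If $3/2<a\le\infty$, then
\[ \int_0^\infty t^{1-\frac3{2a}}\|\Gamma_t\|_a\,\frac{dt}t\lesssim\|\Gamma\|_{L^{3/2,1}} . \]
\end{lemma}

\begin{proof}
By the layer cake formula, we may take $\Gamma=\mathbf 1_E$. Then $\|\Gamma_t\|_a\le|E|^{1/a}$ and $\|\Gamma_t\|_a\lesssim|E|\,t^{-\frac32+\frac3{2a}}$. Use the first bound for $t\le|E|^{2/3}$ and the second one otherwise.
\end{proof}

Define the symmetric matrix $\Sigma(v)$ by
\[ \Sigma(v)e\cdot e:=\br v^{-3}\big(|e|^2+|v\times e|^2\big). \]
Its eigenvalues are $\br v^{-3},\br v^{-1},\br v^{-1}$. The forms $\Sigma(v)$ and $\Sigma(v')$ are comparable when $|v-v'|\le1$. The next bounds are of a standard type.

\begin{lemma}\label{lem:coef}
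Let $G\ge0$ be a function on $\R^3$.
\begin{enumerate}[(i)]
\item $0\le A[G]\le C\|G\|_{(3)}\Sigma$.
\item $\br v^{3/2}|b[G]|\lesssim\|G\|_{(3)}+\|G\|_{(3)}^{1/2}\|G\|_\infty^{1/2}$.
\item If $G\ge\delta$ on $B(v_0,r)$ and $|v_0|\le R$, then $A[G]\ge c(\delta,r,R)\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[ 8\pi A[G](v)e\cdot e=\int\frac{|(v-v')\times e|^2}{|v-v'|^3}\,G(v')\,dv' . \]
By duality between $L^{3/2,1}$ and $L^{3,\infty}$, $\int\br{v'}^2G\lesssim\|G\|_{(3)}$. This controls the region $|v-v'|\ge\br v/2$ in both (i) and (ii). Let $G'$ be the restriction of $G$ to the other region. Then $\|G'\|_{L^{3/2,1}}\lesssim\br v^{-3}\|G\|_{(3)}$, and (i) follows by the same duality. For (ii), optimize over $\rho$ in
\[ \int|v-v'|^{-2}G'(v')\,dv'\lesssim\rho\|G'\|_\infty+\rho^{-1}\|G'\|_{3/2}. \]
For (iii), the mean of $|(v-v')\times e|^2$ over $v'\in B(v_0,r)$ equals $|(v-v_0)\times e|^2+\frac25r^2|e|^2$, and $|v-v'|\lesssim\br v$ on that ball.
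\end{proof}

The following comparison of two positive times plays a role similar to that of the homotopy identity of \cite{AH}.

\begin{lemma}\label{lem:interior}
Let $f$ be a solution in $X_T^{10}$. Let $h$ be regular, with $L_fh\le F$ on $\{h>0\}$ for a continuous function $F$. Let $u:=h_+$, $m\ge1$ and $0<s<t\le T$. Let $W>0$ be smooth, with $u^m(W+|YW|+|\nabla W|+|\nabla^2W|)$ integrable on $(s,t)\times\R^6$. Then
\[ \int_{\R^6}(u^mW)(t)\le\int_{\R^6}(u^mW)(s)+\int_s^t\!\!\int_{\R^6}\big(u^m\,\mathcal RW+mu^{m-1}|F|W\big), \]
where $\mathcal RW:=YW+A[f]:\nabla^2W+2b[f]\cdot\nabla W+(m-1)fW$.
\end{lemma}

\begin{proof}
Let $\beta\in C^2(\R)$ be convex and vanish on $(-\infty,0]$. The chain rule gives
\[ L_f\beta(h)\le f\,\big(h\beta'(h)-\beta(h)\big)+\beta'(h)|F| . \]
Write $L_f$ in the last form of \eqref{e:L}. Integrate against $W\zeta(x/\rho,v/\rho)$, where $\zeta$ is a cut-off function equal to $1$ near the origin. Let $\beta$ tend to $y\mapsto y_+^m$, and then let $\rho\to\infty$. The terms containing derivatives of the cut-off vanish in the limit. Indeed, $A[f]$ and $b[f]$ are bounded on $[s,t]\times\R^6$, and $|v|/\rho$ is bounded on the support of the cut-off.
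\end{proof}

We shall use two known local results. Let $Q_\rho:=(-\rho^2,0]\times B(0,\rho^3)\times B(0,\rho)$.

\begin{theorem}\label{thm:local}
Let $a$ be a bounded, measurable, symmetric and uniformly elliptic matrix on $Q_1$, and let $b,c$ be bounded. The constants below depend only on the assumed bounds.
\begin{enumerate}[(i)]
\item \emph{(\cite{PP,GIMV})} A non-negative weak subsolution of
\[ Yu=\Div(a\nabla u)-b\cdot\nabla u+cu\quad\text{in }Q_1 \]
satisfies $\|u\|_{L^\infty(Q_{3/4})}\lesssim\|u\|_{L^1(Q_1)}$. A non-negative weak solution satisfies $\|u\|_{C^\alpha(Q_{1/2})}\lesssim\|u\|_{L^1(Q_1)}$, for some $\alpha\in(0,1/3]$.
\item \emph{(\cite{HW}, see also \cite{BB})} Assume that $a$ and $c$ are bounded in $L^\infty_tC^\alpha_{x,v}(Q_{1/2})$. If $u$ solves $Yu=a:\nabla^2u+cu$ in $Q_{1/2}$ and $u,\nabla u,\nabla^2u,Yu$ are H\"older continuous, then
\[ \|\nabla^2u\|_{L^\infty_{t,x}C^\alpha_v(Q_{1/4})}\lesssim\|u\|_{L^\infty(Q_{1/2})}. \]
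\end{enumerate}
\end{theorem}

Part (i) is usually stated with an $L^2$ norm on the right, and with a bounded source instead of $cu$. The usual iteration lowers the exponent to $1$. For the first bound, $cu$ is removed by passing to $e^{-\|c\|_\infty t}u$; for the second, it is then a bounded source. It is essential for us that the constant in (ii) involves no regularity in time.

\subsection{Main results}

The first statement provides ellipticity. Results of this kind go back to \cite{HST1}, and similar barriers are used in \cite{AZ}.

\begin{prop}\label{prop:ell}
Let $f$ be a solution with $\|f\|_{X^{10}_T}\le M$, whose datum satisfies \eqref{e:NV}. Then there is $\lambda>0$ such that
\begin{equation}\label{e:ell}
 A[f](t,x,v)\ge\lambda\Sigma(v)\quad\text{on }(0,T]\times\R^6 .
\end{equation}
There is $\tau=\tau(r_0,R,M)>0$ such that, if $T\le\tau$, then $\lambda$ depends only on $\delta,r_0,R$.
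\end{prop}

For $G\ge0$, put $\Gamma:=\br v^{10}G$ and $\omega(G,T):=\int_0^T\|\Gamma_t\|_\infty dt$. This quantity is monotone and subadditive in $G$. By Lemma~\ref{lem:lorentz},
\begin{equation}\label{e:omega}
 \omega(G,T)\le\min\big\{C\|G\|_{(10)},\ T\|\Gamma\|_\infty\big\},
\end{equation}
and $\omega(G,T)\to0$ as $T\to0$ whenever $\|G\|_{(10)}<\infty$.

\begin{prop}[Maximal regularity]\label{prop:mr}
Given $\lambda,M>0$, there is $\eps_0>0$ with the following property. Let $T\le1$ and let $f$ be a solution satisfying \eqref{e:ell}. Assume that $\cN_Tf\le G$, with $\|G\|_{(10)}\le M$ and $\omega(G,T)\le\eps_0$. Then the following hold, with constants depending only on $\lambda$ and $M$.
\begin{enumerate}[(a)]
\item $t\|f(t)\|_\infty\le1$, $\int_0^T\|f(t)\|_\infty dt\le1$, and $|b[f]|\lesssim t^{-1/2}$.
\item $\br v^7f+t\br v^4\big(|\nabla^2f|+|Yf|\big)\lesssim\Gamma_t(v)$.
\item On each compact subset of $(0,T]\times\R^6$, the functions $f$, $\nabla f$, $\nabla^2f$ and $Yf$ satisfy H\"older estimates depending only on $\lambda$, $M$ and the set.
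\end{enumerate}
\end{prop}

The last statement is a kinetic counterpart of the domination by $\cM_q$ in \cite[Section~3]{AH}. Off-diagonal bounds for uniformly elliptic kinetic equations can be found in \cite{AIN}.

\begin{prop}\label{prop:od}
Let $f$ be as in Proposition~\ref{prop:mr}. Let $h$ be regular and continuous up to $t=0$, with $L_fh\le0$ and $\br v^{14}h_+$ bounded. If $h_+(0,x,v)\le H(v)$, then
\[ \br v^{10}\cN_T(h_+)\lesssim\cM_q\big(\br\cdot^{14}H\big),\qquad\text{and hence}\qquad\|h_+\|_{X^{10}_T}\lesssim\|H\|_{(14)} . \]
The constants depend only on $\lambda$ and $M$.
\end{prop}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
We start with a comparison principle. Let $\psi$ be $C^2$ up to $t=0$, with $\psi_+$ compactly supported. Assume that $\psi(0)\le\fin$ and that $Y\psi\le A[f]:\nabla^2\psi$ on $\{\psi>0\}$. Then $L_f(\psi-f)\le0$ on $\{\psi>f\}$. Apply Lemma~\ref{lem:interior} with $m=1$ and $W=1$, and let $s\to0$. This gives $\psi\le f$.

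By Lemma~\ref{lem:coef}, $A[f]\le\Lambda I$ with $\Lambda=CM$. Fix $\tau>0$ with
\begin{equation}\label{e:tau}
 24\Lambda\tau(1+\tau^2)\le r_0^2
\end{equation}
and $\tau(R+r_0)\le r_0/2$. Let $(x_0,v_0)$ be as in \eqref{e:NV}. Let $X$ be a smooth curve with $X(0)=x_0$, whose velocity $V:=X'$ satisfies $V(0)=v_0$. Set
\[ \phi:=1-\frac t{4\tau}-\frac{|v-V(t)|^2+|x-X(t)-t(v-V(t))|^2}{r_0^2}. \]
A computation gives $Y\phi=-\frac1{4\tau}-V'\cdot\nabla\phi$ and $\nabla^2\phi=-2(1+t^2)r_0^{-2}I$. By \eqref{e:tau},
\[ Y\phi-A[f]:\nabla^2\phi\le-V'\cdot\nabla\phi\qquad\text{for }t\le\tau . \]

Take first $V\equiv v_0$ and $\psi=\delta\phi$. We get $f(t,x_0,\cdot)\ge\delta/4$ on $B(v_0,r_0/2)$ for $t\le\min\{\tau,T\}$. Since $x_0$ is arbitrary, Lemma~\ref{lem:coef}(iii) gives \eqref{e:ell} for these times, with $\lambda=\lambda(\delta,r_0,R)$.

Suppose now that $T>\tau$. Choose $\rho\ge2(1+T)$ with $\rho^2\ge24\Lambda T(1+T^2)$. Given $|v_1|\le\rho$, let $X$ be the cubic curve that also satisfies $X(\tau)=x_0$ and $V(\tau)=v_1$. For $\psi=\delta e^{-\mu t}\phi_+^3$, we have on $\{\phi>0\}$, for $t\le\tau$,
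\[ Y\psi-A[f]:\nabla^2\psi\le\delta e^{-\mu t}\phi\,\big(-\mu\phi^2+3\phi|V'||\nabla\phi|-6A[f]\nabla\phi\cdot\nabla\phi\big). \]
Velocities are bounded on this set, so $A[f]$ is uniformly elliptic there. Hence the right-hand side is non-positive for some $\mu$ independent of $x_0$ and $v_1$. It follows that $f(\tau,x,v)\ge\delta'>0$ for all $x$ and all $|v|\le\rho$.

Finally, use the first barrier from time $\tau$ on, with $(\delta,r_0,v_0,\tau)$ replaced by $(\delta',\rho,0,T)$. It gives $f\ge\delta'/2$ for $\tau\le t\le T$ and $|v|\le1$. Lemma~\ref{lem:coef}(iii) applies again.
\end{proof}

For the other two proofs, we normalize the diffusion as in \cite{CSS}. Fix $z_0=(t_0,x_0,v_0)$ and let $S:=\Sigma(v_0)^{1/2}$. Then
\[ |S|\le1,\qquad|S^{-1}|=\br{v_0}^{3/2},\qquad\det S=\br{v_0}^{-5/2}. \]
Call $r>0$ \emph{admissible} if $r^2\le t_0/2$ and $r^2\|f(t)\|_\infty\le1$ for $t_0-r^2\le t\le t_0$. For a function $u$, define on $Q_1$
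\[ \tilde u(t,x,v):=u\big(t_0+r^2t,\ x_0+r^2tv_0+r^3Sx,\ v_0+rSv\big). \]
This transforms $L_fu=0$ into both equations of Theorem~\ref{thm:local}, with
\[ a=S^{-1}\widetilde{A[f]}S^{-1},\qquad b=rS^{-1}\widetilde{b[f]},\qquad c=r^2\tilde f . \]
If $r$ is admissible, then \eqref{e:ell} and Lemma~\ref{lem:coef} show that these coefficients are bounded and that $a$ is elliptic, with constants depending only on $\lambda$ and $M$. Theorem~\ref{thm:local}(i) yields
\begin{equation}\label{e:DG}
 \|\tilde f\|_{C^\alpha(Q_{1/2})}\lesssim\|\tilde f\|_{L^1(Q_1)}\lesssim\br{v_0}^{5/2}\fint_{B(v_0,r)}G\lesssim\br{v_0}^{-15/2}\,\Gamma_{r^2}(v_0).
\end{equation}
When $r^2=t_0/2$, we call the image of $Q_1$ the \emph{Whitney cylinder} at $z_0$.

\begin{proof}[Proof of Proposition~\ref{prop:mr}]
\emph{Step 1: size.} Fix $s>0$. The number $\Theta:=\sup_{s<t\le T}(t-s)\|f(t)\|_\infty$ is finite. For $t_0>s$, the radius given by $r^2=(t_0-s)/(2+2\Theta)$ is admissible. Moreover,
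\[ r^2\|\Gamma_{r^2}\|_\infty\lesssim\int_{r^2}^{2r^2}\|\Gamma_t\|_\infty dt\le\eps_0 . \]
So \eqref{e:DG} gives $\Theta\le C(1+\Theta)\eps_0$, and $\Theta\le1$ if $\eps_0$ is small. Letting $s\to0$, we get $t\|f(t)\|_\infty\le1$.

The choice $r^2=t_0/2$ is therefore admissible, and we keep it from now on. By \eqref{e:DG},
\begin{equation}\label{e:size}
 f(t,x,v)\lesssim\br v^{-15/2}\,\Gamma_t(v).
\end{equation}
Thus $\int_0^T\|f(t)\|_\infty dt\le C\eps_0\le1$. The bound on $b[f]$ follows from Lemma~\ref{lem:coef}(ii), and (a) is proved.

\emph{Step 2: second derivatives.} Let $y\in\R^3$, $|e|\le2$ and $d:=t^{-3/2}|y|+t^{-1/2}|e|$. We claim that
\begin{equation}\label{e:osc}
 |f(t,x+y,v+e)-f(t,x,v)|\lesssim d^\alpha\br v^{-7}\big(\Gamma_t(v)+\Gamma_t(v+e)\big).
\end{equation}
If $\br v^{3/2}d$ is smaller than a suitable absolute constant, this follows from \eqref{e:DG} at $(t,x,v)$. Otherwise, it follows from \eqref{e:size}. In both cases we use $\br v^{3\alpha/2}\le\br v^{1/2}$.

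The operator $A$ commutes with translations and preserves order. By \eqref{e:osc} and Lemma~\ref{lem:coef}(i),
\[ \pm\big(A[f](t,x+y,v+e)-A[f](t,x,v)\big)\le Cd^\alpha\,\Sigma(v). \]
Since $|S|\le1$, the matrix $a$ is bounded in $L^\infty_tC^\alpha_{x,v}(Q_{1/2})$, uniformly in $z_0$. The same is true of $c$, by (a) and the first inequality in \eqref{e:DG}. Theorem~\ref{thm:local}(ii) now gives
\[ |\nabla^2f(z_0)|\lesssim r^{-2}|S^{-1}|^2\|\tilde f\|_{L^\infty(Q_{1/2})}\lesssim t_0^{-1}\br{v_0}^{-9/2}\,\Gamma_{t_0}(v_0). \]
The bound on $Yf$ follows from \eqref{e:landau}, so (b) holds.

\emph{Step 3: local H\"older bounds.} For $f$, they are given by \eqref{e:DG}. For $\nabla f$ and $\nabla^2f$, interpolate them with the $C^\alpha_v$ bound on $\nabla^2f$ from Theorem~\ref{thm:local}(ii). Away from $t=0$, the local $C^\alpha$ norm of $f$ grows at most polynomially in $v$, while $f\lesssim t^{-1}\br v^{-7}$. With a smaller exponent, the local H\"older norm of $f$ is thus $O(\br v^{-6})$. This gives the H\"older bound for $A[f]$, and then for $Yf$.
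\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:od}]
Let $u:=h_+$ and fix $z_0$. For $0\le t\le t_0$, set
\[ W:=\br v^{14q}\Big(1+\frac{|v-v_0|^2}{t_0}+\frac{|x-x_0+(t_0-t)v|^2}{t_0^3}\Big)^{-7/2}. \]
Then $YW=0$, $|\nabla W|\lesssim t_0^{-1/2}W$ and $|\nabla^2W|\lesssim t_0^{-1}W$. Apply Lemma~\ref{lem:interior} with $m=q$. By Proposition~\ref{prop:mr}(a),
\[ \mathcal RW\lesssim\big(t_0^{-1}+(t_0t)^{-1/2}+\|f(t)\|_\infty\big)W, \]
and the factor in front of $W$ has a bounded integral over $(0,t_0)$. Gr\"onwall's lemma and an integration in $x$ give
\begin{align*}
 \sup_{t\le t_0}\int(u^qW)(t)\lesssim\int(u^qW)(0)&\lesssim t_0^{9/2}\int\big(\br v^{14}H\big)^q\Big(1+\frac{|v-v_0|^2}{t_0}\Big)^{-2}dv\\
 &\lesssim t_0^6\,\cM_q\big(\br\cdot^{14}H\big)(v_0)^q .
\end{align*}
On the Whitney cylinder at $z_0$, we have $W\gtrsim\br{v_0}^{14q}$. Each time slice of this cylinder has measure comparable to $t_0^6\br{v_0}^{-5}$. As $\tilde u$ is a non-negative weak subsolution, Theorem~\ref{thm:local}(i) yields
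\[ u(z_0)\lesssim\|\tilde u\|_{L^q(Q_1)}\lesssim\br{v_0}^{5/q-14}\,\cM_q\big(\br\cdot^{14}H\big)(v_0). \]
The claim follows, since $5/q<4$.
\end{proof}

\section{The Cauchy problem}\label{sec:cauchy}

\subsection{Main results}

\begin{theorem}[Existence]\label{thm:ex}
Let $\fin$ be as in Theorem~\ref{thm:main}. There are $T>0$, depending only on $\Gin,\delta,r_0,R$, and a solution $f$ with datum $\fin$, such that $\|f\|_{X_T^{10}}\le20\|\Gin\|_{(14)}$ and $t\nabla^2f,\ tYf\in X^4_T$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:un}
Let $f,g$ be solutions in $X_T^{10}$ that both satisfy \eqref{e:ell}. If $f(t)-g(t)\to0$ in $L^1_{\mathrm{loc}}(\R^6)$ as $t\to0$, then $f=g$.
\end{theorem}

By Proposition~\ref{prop:ell}, condition \eqref{e:ell} is automatic when the datum has no vacuum. The two theorems therefore imply Theorem~\ref{thm:main}.

\subsection{Existence}

We use the existence and continuation theory of \cite{HST2} only for smooth data, in the following form. Let the datum be non-negative and smooth, with bounded derivatives, bounded support in $v$, and no vacuum. Then there are $T^*\in(0,\infty]$ and a continuous function $f$ on $[0,T^*)\times\R^6$ that takes this datum. For each $T'<T^*$, it is a solution on $(0,T']$ and $\br v^{14}f$ is bounded there. If $T^*<\infty$, then $\br v^{14}f$ is unbounded on $[0,T^*)\times\R^6$.

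\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\emph{Step 1: approximation.} Let $\fin^n$ and $\Gin^n$ be the mollifications at scale $1/n$ of $\min\{\fin,n\}\mathbf 1_{|v|\le n}$ and $\min\{\Gin,n\}\mathbf 1_{|v|\le n}$, with the same kernel in $v$. Then $\fin^n\le\Gin^n$ and $\|\Gin^n-\Gin\|_{(14)}\to0$. For large $n$, $\fin^n$ satisfies \eqref{e:NV} with constants $(\delta,r_0/2,R)$. Let $f^n$ be the corresponding solution on $[0,T_n^*)$.

The map $t\mapsto\br v^{13}f^n(t)$ is continuous into $L^\infty(\R^6)$. Since $\br v^{14}f^n$ is bounded locally in time, it suffices to check this for bounded velocities. At $t=0$, the maximum principle for $Y-A[f^n]:\nabla^2$ gives $|f^n(t)-\fin^n|\le C_nt$. For $t>0$, use Proposition~\ref{prop:ell} and \eqref{e:DG}, with constants depending on $n$. Consequently, $T'\mapsto\cN_{T'}f^n$ is continuous for the norm $\|\cdot\|_{(10)}$.

\emph{Step 2: uniform bounds.} Set $M:=20\|\Gin\|_{(14)}$, and let $\Lambda=CM$ be the corresponding bound on $A$ from Lemma~\ref{lem:coef}. Take $\tau$ and $\lambda$ from Proposition~\ref{prop:ell}, for the constants $(\delta,r_0/2,R,M)$. Then take $\eps_0$ from Proposition~\ref{prop:mr}.

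Let $\eps>0$, to be fixed below. Choose $0\le\varphi\in C_c^\infty(\R^3)$ with $\|\Gin-\varphi\|_{(14)}\le\eps$, and put
\[ \Phi:=\varphi+\eps\br v^{-13},\qquad K:=3\Lambda\sup\frac{|\nabla^2\Phi|}\Phi<\infty . \]
Let $T\le\min\{1,\tau,K^{-1}\}$, and let $n$ be so large that $\|\Gin^n-\varphi\|_{(14)}\le2\eps$. Suppose that, for some $T'\le T$ with $T'<T_n^*$,
\begin{equation}\label{e:boot}
 \|\cN_{T'}f^n\|_{(10)}\le M,\qquad\omega(\cN_{T'}f^n,T')\le\eps_0 .
\end{equation}
By Proposition~\ref{prop:mr}(a), $\mu(t):=\exp\big(Kt+\int_0^t\|f^n(s)\|_\infty ds\big)\le e^2$ on $[0,T']$. The choice of $K$ gives $L_{f^n}(\mu\Phi)\ge0$. Proposition~\ref{prop:od}, applied to $h=f^n-\mu\Phi$ and $H=|\Gin^n-\varphi|$, shows that
\[ \cN_{T'}f^n\le e^2\Phi+G',\qquad\|G'\|_{(10)}\le C\eps, \]
where $C$ depends only on $\lambda$ and $M$. With \eqref{e:omega}, we get
\begin{align*}
 \|\cN_{T'}f^n\|_{(10)}&\le e^2\|\Gin\|_{(14)}+C\eps,\\
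 \omega(\cN_{T'}f^n,T')&\le e^2T\|\br v^{10}\Phi\|_\infty+C\eps .
\end{align*}
Fix first $\eps$ and then $T$, so that the right-hand sides are at most $M/2$ and $\eps_0/2$. Condition \eqref{e:boot} holds for small $T'$. By continuity, it holds for all $T'\le T$ with $T'<T_n^*$.

On these intervals, $\br v^{-14}\exp\big(C\Lambda t+\int_0^t\|f^n(s)\|_\infty ds\big)$ is a supersolution for $L_{f^n}$. The maximum principle then bounds $\br v^{14}f^n$ independently of $T'$. Hence $T_n^*>T$, and \eqref{e:boot} holds with $T'=T$.

\emph{Step 3: passage to the limit.} By Proposition~\ref{prop:mr}(c), a subsequence of $f^n$ converges locally uniformly to some $f$, together with $\nabla f^n$, $\nabla^2f^n$ and $Yf^n$. The bound $f^n\lesssim t^{-1}\br v^{-7}$ gives $A[f^n]\to A[f]$. So $f$ is a solution. Its stated bounds follow from \eqref{e:boot}, Proposition~\ref{prop:mr}(b), the inequality $\Gamma_t\le\cM\Gamma$, and Fatou's lemma.

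It remains to identify the trace. The last form of \eqref{e:L} and $|b[f^n]|\lesssim t^{-1/2}$ give $|\int(f^n(t)-\fin^n)\zeta|\le C_\zeta t^{1/2}$ for each test function $\zeta$. Thus $f(t)\to\fin$ as distributions. To upgrade this convergence, introduce
\[ w(x,v):=\br v^4\big(\br v^2+|x|^2\big)^{-3/2},\qquad\chi(x):=\br x^{-3}. \]
These weights satisfy
\begin{equation}\label{e:w}
 |Yw|+|\nabla w|+|\nabla^2w|\lesssim w,\qquad\br v\chi\le w\le\br v^4\chi .
\end{equation}
In particular, $\|wG\|_{L^q(\R^6)}\lesssim\|G\|_{(10)}$ for functions $G$ of $v$. Apply Lemma~\ref{lem:interior} with $h=f^n$, $m=q$ and $W=w^q$. As $(f^n)^{q+1}\le t^{-5/6}(\cN_Tf^n)^{3/2}$, we obtain
\[ \|wf^n(t)\|_q^q\le\|w\fin^n\|_q^q+Ct^{1/6}. \]
Since $w\fin^n\to w\fin$ in $L^q$, it follows that $\limsup_{t\to0}\|wf(t)\|_q\le\|w\fin\|_q$. By weak convergence and uniform convexity, $wf(t)\to w\fin$ in $L^q(\R^6)$.
\end{proof}

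\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
It is enough to show that $f=g$ on some interval $(0,\tau]$. Indeed, the argument can then be restarted at the last time up to which $f$ and $g$ agree.

Put $G:=\cN_Tf+\cN_Tg$, $\Gamma:=\br v^{10}G$ and $M:=\|G\|_{(10)}$. Take $\tau\le\min\{1,T\}$ so small that $\omega(G,\tau)\le\eps_0$. Then Proposition~\ref{prop:mr} applies to $f$ and $g$ on $(0,\tau]$. The constants below do not depend on $\tau$. With $w$ and $\chi$ as in \eqref{e:w}, set $h:=f-g$ and
\[ E:=\sup_{0<t\le\tau}\|wh(t)\|_{L^q(\R^6)},\qquad N(t):=\|(1-\Delta)^{-\theta}(\chi h)(t)\|_{L^q(\R^6)} . \]
Since $|h|\le G$, the number $E$ is finite, and $\|wh(t)\|_q\to0$ as $t\to0$ by dominated convergence.

\emph{Step 1: the interior inequality.} We have
\[ L_fh=A[h]:\nabla^2g+gh . \]
By \eqref{e:w}, Proposition~\ref{prop:mr}(b) and Lemma~\ref{lem:HLS}, applied for each $x$,
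\[ \|w\,A[h]:\nabla^2g\,(t)\|_q\lesssim t^{-1}\|\Gamma_t\,A[\chi h](t)\|_q\lesssim t^{-1}\big(1+\|\Gamma_t\|_p\big)N(t). \]
Apply Lemma~\ref{lem:interior} to $h$ and $-h$, with $m=q$ and $W=w^q$, and let $s\to0$. Recall that $f,g\lesssim\|\Gamma_t\|_\infty$ and $|b[f]|\lesssim t^{-1/2}$. H\"older's inequality gives
\begin{equation}\label{e:energy}
 E^q\lesssim\big(\tau^{1/2}+\omega(G,\tau)\big)E^q+E^{q-1}\int_0^\tau\big(1+\|\Gamma_t\|_p\big)N(t)\,\frac{dt}t .
\end{equation}

\emph{Step 2: the gain from the null trace.} The last form of \eqref{e:L} shows that $Y(\chi h)=\nabla^2:F_2+\Div F_1+F_0$, where
\begin{align*}
 F_2&:=A[f]\chi h+A[\chi h]g,\\
 F_1&:=-2b[f]\chi h-2b[\chi h]g,\\
 F_0&:=h\,v\cdot\nabla_x\chi .
\end{align*}
For each $(t,x)$, we have $\|g\|_{L^{3/2}_v}\lesssim1$ and
\[ \|g\|_{L^3_v}\le\|g\|_{L_v^\infty}^{1/2}\|g\|_{L^{3/2}_v}^{1/2}\lesssim t^{-1/2}. \]
The Hardy--Littlewood--Sobolev inequality and \eqref{e:w} yield
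\[ \|\chi h(t)\|_q+\|F_2(t)\|_q+t^{1/2}\|F_1(t)\|_q+\|F_0(t)\|_q\lesssim E . \]
Because $\chi h(t)\to0$ in $L^q$, the equation for $\chi h$ remains true after extension by zero to negative times. As $q<2$, the function $t^{-1/2}$ belongs to $L^q(0,1)$. Proposition~\ref{prop:av} therefore applies, and it gives
\begin{equation}\label{e:gain}
 \fint_0^tN(s)\,ds\le\Big(\fint_0^tN(s)^q\,ds\Big)^{1/q}\lesssim t^\theta E,\qquad0<t\le\tau .
\end{equation}

\emph{Step 3: conclusion.} Let $t_j:=2^{-j}\tau$. Split the integral in \eqref{e:energy} over the intervals $(t_{j+1},t_j)$. By \eqref{e:gain}, it is at most a constant times
\[ E\sum_{j\ge0}t_j^\theta\big(1+\|\Gamma_{t_j}\|_p\big)\lesssim E\int_0^{2\tau}t^\theta\big(1+\|\Gamma_t\|_p\big)\frac{dt}t . \]
Since $\theta=1-\frac3{2p}$, Lemma~\ref{lem:lorentz} shows that the last integral is finite. It therefore tends to $0$ with $\tau$. For small $\tau$, \eqref{e:energy} becomes $E^q\le E^q/2$, and $h=0$ on $(0,\tau]$.
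\end{proof}

\section{Further remarks}\label{sec:rem}

(1) By uniqueness, a datum that is periodic in $x$ produces a periodic solution. Theorem~\ref{thm:main} thus holds on the torus as well.

(2) The solution depends continuously on the datum. Consider data with common $\Gin,\delta,r_0,R$ that converge in $L^1_{\mathrm{loc}}$. Their solutions exist on a common interval $(0,T]$ and inherit the uniform estimates used in Step~3 of the existence proof. That step shows that every subsequence has a limit point, which is a solution with the limiting datum. By uniqueness, the whole sequence converges locally uniformly on $(0,T]\times\R^6$.

(3) We have not tried to optimize the weights $10$ and $14$, and we have treated only the Coulomb potential. Two cases lie beyond the method: data with vacuum, and envelopes in $L^{3/2}$ but not in $L^{3/2,1}$. In the first case, the lower bound on $A[f]$ is lost as $t\to0$, and in the second the upper bound is lost. The constants in Theorem~\ref{thm:local} are then no longer uniform over Whitney cylinders. We do not know whether uniqueness holds in either case.

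\begin{thebibliography}{DLSS}

\bibitem[AZ]{AZ} F.~Anceschi and Y.~Zhu, \emph{On a spatially inhomogeneous nonlinear Fokker--Planck equation: Cauchy problem and diffusion asymptotics}, Anal. PDE 17 (2024).

\bibitem[AB]{AB} P.~Auscher and S.~Bechtel, \emph{Non-linear parabolic PDEs with rough coefficients and critical data: existence, uniqueness and regularity of weak solutions}, arXiv:2601.05080.

\bibitem[AH]{AH} P.~Auscher and H.~Hou, \emph{On well-posedness and maximal regularity for parabolic Cauchy problems on weighted tent spaces}, J. Evol. Equ. 25 (2025).

\bibitem[AIN]{AIN} P.~Auscher, C.~Imbert and L.~Niebel, \emph{Fundamental solutions to Kolmogorov--Fokker--Planck equations with rough coefficients: existence, uniqueness, upper estimates}, SIAM J. Math. Anal. 57 (2025).

\bibitem[BB]{BB} S.~Biagi and M.~Bramanti, \emph{Schauder estimates for Kolmogorov--Fokker--Planck operators with coefficients measurable in time and H\"older continuous in space}, J. Math. Anal. Appl. 533 (2024).

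\bibitem[CSS]{CSS} S.~Cameron, L.~Silvestre and S.~Snelson, \emph{Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

\bibitem[DLM]{DLM} R.~J. DiPerna, P.-L. Lions and Y.~Meyer, \emph{$L^p$ regularity of velocity averages}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991).

\bibitem[DLSS]{DLSS} R.~Duan, S.~Liu, S.~Sakamoto and R.~M. Strain, \emph{Global mild solutions of the Landau and non-cutoff Boltzmann equations}, Comm. Pure Appl. Math. 74 (2021).

\bibitem[F]{F} N.~Fournier, \emph{Uniqueness of bounded solutions for the homogeneous Landau equation with a Coulomb potential}, Comm. Math. Phys. 299 (2010).

\bibitem[GGL]{GGL} W.~Golding, M.~Gualdani and A.~Loher, \emph{Global smooth solutions to the Landau--Coulomb equation in $L^{3/2}$}, Arch. Ration. Mech. Anal. 249 (2025).

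\bibitem[GIMV]{GIMV} F.~Golse, C.~Imbert, C.~Mouhot and A.~Vasseur, \emph{Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019).

\bibitem[GLPS]{GLPS} F.~Golse, P.-L. Lions, B.~Perthame and R.~Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988).

\bibitem[G]{Guo} Y.~Guo, \emph{The Landau equation in a periodic box}, Comm. Math. Phys. 231 (2002).

\bibitem[HST1]{HST1} C.~Henderson, S.~Snelson and A.~Tarfulea, \emph{Local existence, lower mass bounds, and a new continuation criterion for the Landau equation}, J. Differential Equations 266 (2019).

\bibitem[HST2]{HST2} C.~Henderson, S.~Snelson and A.~Tarfulea, \emph{Local solutions of the Landau equation with rough, slowly decaying initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020).

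\bibitem[HW]{HW} C.~Henderson and W.~Wang, \emph{Kinetic Schauder estimates with time-irregular coefficients and uniqueness for the Landau equation}, Discrete Contin. Dyn. Syst. 44 (2024).

\bibitem[PP]{PP} A.~Pascucci and S.~Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic equations}, Commun. Contemp. Math. 6 (2004).

\end{thebibliography}

\end{document}
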